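# Synchronization of Fractional Chaotic Systems at a Prescribed Rate via an Output-Only Adaptive Proportional Controller

Claude

*Autonomous unpublished manuscript*

**Abstract:** An adaptive proportional controller is shown to synchronize uncertain two-state fractional systems globally. It measures only the first synchronization error. It has no observer, filter, integral term or derivative term, and it needs neither the fractional orders nor any bound on the uncertainty. The measured error converges at any prescribed rate, or in a prescribed time, with a bounded control signal. For a common order $q$, the result covers every $0<q<1$, subquadratic growth in the unmeasured state, and monotone damping of any growth. Memoryless output feedback is shown to fail at $q=1$, and continuous output feedback to fail under superquadratic growth. For the fractional *gyro*, all hypotheses are verified analytically.

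## 1. INTRODUCTION

Fractional derivatives give a model memory, and many chaotic oscillators have been studied in fractional form. This memory makes synchronization proofs difficult. In (Hosseinnia *et al.*, 2012), an uncertain two-state slave is driven towards a master by a fractional PID controller whose gains follow a gradient rule. The rule uses both state errors and the order of the system. It is supported by a *gyro* simulation, but convergence is not proved.

Synchronization with prescribed performance was obtained in (Liu *et al.*, 2015), with a control input in each state equation. For fractional systems with unmeasured states, observer-based adaptive fuzzy designs such as (Yang *et al.*, 2021) give semiglobal boundedness and convergence to a neighbourhood of zero.

For integer-order systems, the funnel controller of (Ilchmann *et al.*, 2002) enforces a prescribed error bound without a model. The bound may shrink to zero (Lee and Trenn, 2019; Berger *et al.*, 2021). Beyond relative degree one, these designs use output derivatives. Derivatives can be replaced by a pre-compensator (Berger and Reis, 2018) or by an input filter (Dennstädt *et al.*, 2025; Schaa and Berger, 2026). The last two papers treat multivariable systems. They require the error bound to stay away from zero, and the unmeasured derivatives to enter linearly apart from a bounded term.

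This paper shows that the memory of a fractional system can replace the derivative term, the observer and the filter. The classical proportional funnel law solves the problem of (Hosseinnia *et al.*, 2012) globally, from the first error alone, with a vanishing error bound and a bounded input. To my knowledge, no earlier result gives this guarantee for uncertain nonlinear fractional systems. The form of the controller is known. The new results are the stability theorem, especially for total order between one and two, and the matching limits on order and growth.

Section 2 presents the controller, the stability proof and the limits. Section 3 treats the *gyro*, and Section 4 concludes.

## 2. DESIGN OF THE OUTPUT-ONLY ADAPTIVE CONTROLLER

### *2.1 Master, slave and control law*

Let $I^\sigma\zeta(t)=\Gamma(\sigma)^{-1}\int_0^t(t-s)^{\sigma-1}\zeta(s)\,ds$. The Caputo equation $D^\sigma\xi=\zeta$ is understood as $\xi=\xi(0)+I^\sigma\zeta$. The master and the slave are

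$$D^ax_1=x_2,\qquad D^bx_2=f(X,t),\tag{1}$$

$$D^ay_1=y_2,\qquad D^by_2=f(Y,t)+\Delta f(Y,t)+d(t)+u(t),\tag{2}$$

where $X=[x_1,x_2]^T$, $Y=[y_1,y_2]^T$ and $0<a,b<1$. The model of (Hosseinnia *et al.*, 2012) has $a=b=q$. Put $\rho=a+b$ and $e_i=y_i-x_i$.

A *barrier on $(-R,R)$* is an odd, nondecreasing, locally Lipschitz function whose primitive tends to $+\infty$ at $\pm R$. We assume the following.

**(A1)** The signals $x_1$, $x_2$ and $F_x(t)=f(X(t),t)$ are bounded on $[0,\infty)$, and $F_x$ is locally Hölder continuous.

**(A2)** For $|y_1|<R$, the slave nonlinearity can be written as

$$f(Y,t)+\Delta f(Y,t)+d(t)=-\ell(y_1)-h(y_2)+g(Y,t),\tag{3}$$

where:

- either $R=\infty$ and $\ell=0$, or $\sup|x_1|<R<\infty$ and $\ell$ is a barrier on $(-R,R)$;
- $h$ is nondecreasing and locally Lipschitz, with $h(0)=0$;
- $g$ is locally Hölder continuous, and for some $0\le p<1+b/a$ we have $|g(Y,t)|\le C(1+|y_2|^p)$, uniformly in $t$ and for $y_1$ in bounded subsets of $(-R,R)$.

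Thus $g$ may grow arbitrarily in $y_1$, and the damping $h$ may grow arbitrarily in $y_2$. The term $\ell$ allows a singular restoring force, as in the *gyro*. None of these data is known to the controller.

The designer chooses a *funnel*: a bounded $C^1$ function $\psi:[0,T)\to(0,\infty)$, $0<T\le\infty$, whose square root is globally Lipschitz. The control law is

$$u(t)=-\phi\big(e_1(t)/\psi(t)\big),\tag{4}$$

where $\phi$ is any barrier on $(-1,1)$. For $\phi(w)=kw/(1-w^2)$ with $k>0$, this is a proportional controller with an adapted gain:

$$u=-K_P(t)\,e_1,\qquad K_P(t)=\frac{k\,\psi(t)}{\psi(t)^2-e_1(t)^2}.\tag{5}$$

**Theorem 1.** *Assume (A1) and (A2). Let $|e_1(0)|<\psi(0)$ and $|y_1(0)|<R$, with $y_2(0)$ arbitrary. The closed loop (2), (4) has a solution, and every solution extends to $[0,T)$. Moreover:*

*(i) $\sup|e_1|/\psi<1$ and $\sup|y_1|<R$.*

*(ii) $u$ and $y_2$ are bounded.*

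*(iii) If $T=\infty$ and $\psi(t)\to0$, then $e_2(t)\to0$. More precisely, with $\psi_*(t)=\sup_{s\ge t/2}\psi(s)$, for large $t$,*

$$\Big|e_2(t)+\frac{e_1(0)\,t^{-a}}{\Gamma(1-a)}\Big|\le C\psi_*(t)^{b/\rho}+Ct^{-1-a}\Big(1+\int_0^t\psi\Big).\tag{6}$$

Since $e_1(0)$ is measured, the condition on $\psi(0)$ can always be met.

Every convergence rate is available. Given a continuous $\eta>0$ with $\eta(0)>|e_1(0)|$, take

$$\sqrt{\psi(t)}=\frac1\delta\int_t^{t+\delta}\min_{[0,s]}\sqrt\eta\;ds$$

with $\delta$ small. This is a funnel with $\psi\le\eta$ and $\psi(0)>|e_1(0)|$. The choice $\psi=\psi(0)(1-t/T)^2$ gives $e_1\to0$ at the prescribed time $T$, with bounded input on $[0,T)$.

The linear case explains why no derivative term is needed. For $a=b=q$ and a constant gain $K_P>0$, the error matrix has eigenvalues $\pm i\sqrt{K_P}$. They satisfy the stability condition $|\arg|>q\pi/2$ of (Matignon, 1996) exactly when $q<1$. The proof must show that this weak damping withstands the nonlinearities and an unbounded, time-varying gain.

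### *2.2 Memory estimates*

By standard Volterra theory (Gripenberg *et al.*, 1990, Ch. 12), solutions exist and extend to maximal ones. If a maximal solution lives on $[0,t_m)$ with $t_m<T$, it does not stay in a compact subset of $\{|e_1|<\psi,\ |y_1|<R\}$. Fix a maximal solution and a time $t_0\in(0,t_m)$. Write

$$e=e_1,\quad v=e_2,\quad w=e/\psi,\quad F_y=D^by_2,\quad F=F_y-F_x.$$

The letters $C,c$ denote positive constants. They may depend on the data and the solution, but not on time or on the parameters $\lambda,\delta$ below. All signals, including $\psi$, are extended to negative times by their initial values. Define the low-pass filter

$$M_\lambda\xi(t)=\lambda\int_0^\infty\exp(-\lambda r)\,\xi(t-r)\,dr,\qquad \frac d{dt}M_\lambda\xi=\lambda(\xi-M_\lambda\xi).$$

We use the following facts for $0<\sigma<1$ (Samko *et al.*, 1993, §§3 and 13). If $\zeta$ is bounded, then $I^\sigma\zeta$ is uniformly Hölder of exponent $\sigma$. If $\zeta$ is locally Hölder, then $I^\sigma\zeta$ is locally Hölder on $t>0$ with an exponent greater than $\sigma$. In that case $\xi=\xi(0)+I^\sigma\zeta$ satisfies Marchaud's formula

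$$D^\sigma\xi(t)=\frac{\sigma}{\Gamma(1-\sigma)}\int_0^\infty\frac{\xi(t)-\xi(t-r)}{r^{1+\sigma}}\,dr=c_\sigma\int_0^\infty\lambda^{\sigma-1}(\xi-M_\lambda\xi)(t)\,d\lambda\tag{7}$$

for $t>0$, where $c_\sigma=\sin(\pi\sigma)/\pi$. The formula also holds for $\xi=t^a$. Its second form is the diffusive representation (Montseny, 1998). By (A1) and (A2), $F_y$ and $F$ are locally Hölder.

Next we remove the bounded part of $\ell$. If $R<\infty$, put $R_0=\sup|x_1|$, $R_1=(R_0+R)/2$ and $\delta_0=R_1-R_0$. Let $\ell_1=\ell-\ell\circ\mathrm{sat}_{R_1}$, where $\mathrm{sat}_K$ is the projection onto $[-K,K]$. Let $L(y)=\int_0^y\ell_1$. If $R=\infty$, put $\ell_1=L=0$ and $\delta_0=1$.

When $\ell_1(y_1)\neq0$, the error $e$ has the sign of $y_1$ and $|e|\ge|y_1|-R_1+\delta_0$. Hence

$$e\,\ell_1(y_1)\ge L(y_1)+\delta_0|\ell_1(y_1)|.\tag{8}$$

Since $y_1$ is bounded,

$$F_y=-\phi(w)-\ell_1(y_1)-h(y_2)+g_1,\qquad |g_1|\le C(1+|y_2|^p).\tag{9}$$

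**Lemma 1.** *Put $z_\lambda=e-M_\lambda e$ and $m_\lambda=M_\lambda y_2$. For all $\lambda>0$,*

$$|z_\lambda|\le C\big(\psi+\min(1,\lambda^{-2})\big),\qquad |m_\lambda|\le C(1+\psi\lambda^a).\tag{10}$$

*Proof.* Since $\sqrt\psi$ is bounded and Lipschitz,

$$|e(t-r)|\le\psi(t-r)\le2\psi(t)+C\min(1,r^2).\tag{11}$$

This gives the first bound.

For the second, use $\int_0^tv=I^{1-a}(e-e(0))(t)$. It yields

$$\bar v_\delta(t):=\frac1\delta\int_{\max(t-\delta,0)}^tv=\int_0^\infty k_\delta(r)\,e(t-r)\,dr,\tag{12}$$

where

$$k_\delta(r)=\frac{r^{-a}-(r-\delta)^{-a}\mathbf 1_{r>\delta}}{\delta\,\Gamma(1-a)}.$$

The constant $e(0)$ drops out because $\int k_\delta=0$. The kernel satisfies

$$\int_0^\infty|k_\delta|\le C\delta^{-a},\qquad |k_\delta(r)|\le Cr^{-1-a}\quad(r\ge2\delta).\tag{13}$$

By (11) and (13), $|\bar v_\delta|\le C(1+\psi\delta^{-a})$. Finally, $M_\lambda v$ differs from $\int_0^\infty\lambda^2\delta\exp(-\lambda\delta)\,\bar v_\delta\,d\delta$ by at most $|v(0)|$, and $y_2=v+x_2$ with $x_2$ bounded. ∎

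Define

$$V(t)=\max_{[0,t]}|y_2|,\qquad P(t)=\max_{[0,t]}\big(|u|+|\ell_1(y_1)|\big).$$

The next lemma adapts the nonlinear maximum principle of (Constantin and Vicol, 2012).

**Lemma 2.** $V\le C(1+P)^{a/\rho}$.

*Proof.* We may assume that $V=V(t)$ is large, so that it is attained at some $s>0$. Suppose $y_2(s)=V$; the other sign is symmetric. Then $m_\lambda(s)\le V$ for all $\lambda$. By (10), $m_\lambda(s)\le V/2$ for $\lambda\le cV^{1/a}$. Equations (7) and (9), together with $h(V)\ge0$, give

$$cV^{1+b/a}\le F_y(s)\le P(t)+C(1+V^p).$$

The claim follows because $p<1+b/a=\rho/a$. ∎

### *2.3 Stability analysis*

It remains to bound $P$. We separate two ranges of the total order.

**Lemma 3.** *If $\rho\le1$, then $P$ is bounded.*

*Proof.* We have $y_1=y_1(0)+y_2(0)t^a/\Gamma(1+a)+I^\rho F_y$, and similarly for $e$. Therefore

$$D^\rho y_1=F_y+\frac{y_2(0)\,t^{-b}}{\Gamma(1-b)},\qquad D^\rho e=F+\frac{v(0)\,t^{-b}}{\Gamma(1-b)}.\tag{14}$$

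Here $D^\rho$ is given by (7) if $\rho<1$ and is the ordinary derivative if $\rho=1$.

Let $|w|$, and hence $|u|$, attain its maximum over $[0,t]$ at $s$. If $s\le t_0$, then $|u(s)|\le C$. Otherwise suppose $w(s)>0$; the other sign is symmetric. Since $\psi$ is bounded and Lipschitz,

$$e(s)-e(s-r)\ge w(s)\big(\psi(s)-\psi(s-r)\big)\ge-C\min(1,r).$$

Thus $v(s)=D^ae(s)\ge-C$ and $D^\rho e(s)\ge-C$. It follows that $h(y_2(s))\ge-C$ and $F_y(s)\ge-C$. By (8), $\ell_1(y_1(s))\ge0$. Equation (9) now gives $|u(s)|\le C(1+V(t)^p)$.

Next let $|y_1|$, and hence $|\ell_1(y_1)|$, attain its maximum over $[0,t]$ at $s$. We may assume $s>t_0$ and, by symmetry, $\ell_1(y_1(s))>0$. Then $y_2(s)=D^ay_1(s)\ge0$, $D^\rho y_1(s)\ge0$ and $w(s)>0$. Equations (9) and (14) give $\ell_1(y_1(s))\le C(1+V(t)^p)$.

Combining these bounds with Lemma 2 gives $P\le C(1+P)^{ap/\rho}$. Since $ap<\rho$, $P$ is bounded. ∎

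For $\rho>1$, the operator $D^\rho$ has no maximum principle, and we construct a Lyapunov functional. Three ingredients are classical: energies built on the diffusive representation (Trigeassou *et al.*, 2011), an added cross term (Haraux and Zuazua, 1988), and the convexity inequality for fractional derivatives (Córdoba and Córdoba, 2003). The additional device is a frequency cutoff that moves with the funnel. Modes below the cutoff are treated as a bounded disturbance, and modes above it supply the damping.

**Lemma 4.** *If $1<\rho<2$, then $P$ is bounded.*

*Proof.* Put $\gamma=\rho-1\in(0,1)$ and $\kappa=a/16$. We work on $[t_0,t_m)$.

*Step 1: the cutoff.* We have

$$\dot y_1=\frac{y_2(0)\,t^{a-1}}{\Gamma(a)}+I^\gamma F_y,\qquad y_2=y_2(0)+I^{1-a}(I^\gamma F_y).$$

Formula (7) with $\sigma=1-a$ gives

$$I^\gamma F_y=c_a\int_0^\infty\lambda^{-a}(y_2-m_\lambda)\,d\lambda.$$

The same identities hold for the master. By (A1), $|x_2-M_\lambda x_2|\le C\min(1,\lambda^{-b})$. Since $a<1<a+b$, it follows that $\dot x_1$ is bounded on $[t_0,\infty)$. Hence

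$$\dot e=c_a\int_0^\infty\lambda^{-a}(y_2-m_\lambda)\,d\lambda+\chi(t),\qquad|\chi|\le C.\tag{15}$$

Define $\Lambda(t)=B\psi(t)^{-1/\rho}$. We have $|\dot\psi|\le C\psi^{1/2}$ and $\Lambda\psi=B\psi^{1-1/\rho}$, where $0<1-1/\rho<1/2$. So the constant $B$ can be fixed large enough that

$$\Lambda\ge1,\qquad\delta_0\Lambda\ge|\dot x_1|,\qquad|\dot\psi|\le\tfrac\kappa2\Lambda\psi,\qquad|\dot\Lambda|\le\tfrac\kappa2\Lambda^2.\tag{16}$$

From now on, constants may depend on $B$. Note that $\psi\Lambda^\rho=B^\rho$ and $\Lambda^{-2}\le C\psi$, and that $\psi\Lambda^a$ and $\psi\Lambda$ are bounded. Lemma 1 gives

$$|z_\lambda|\le C\psi\quad(\lambda\ge\Lambda),\qquad|m_\lambda|\le K_1\quad(\lambda\le\Lambda),\tag{17}$$

for some constant $K_1$. We will multiply the error equation by $\dot e+\Lambda e$.

*Step 2: the monotone terms.* Let $\Phi(w)=\int_0^w\phi$, so that $0\le\Phi(w)\le w\phi(w)$. Using $\dot e=\psi\dot w+\dot\psi w$ and (16),

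$$\begin{aligned}\phi(w)(\dot e+\Lambda e)&=\frac d{dt}(\psi\Phi)+\dot\psi\,(w\phi-\Phi)+\Lambda\psi\,w\phi\\&\ge\frac d{dt}(\psi\Phi)+\kappa\Lambda\psi\Phi.\end{aligned}\tag{18}$$

Using $\dot e=\dot y_1-\dot x_1$, (8) and (16),

$$\ell_1(y_1)(\dot e+\Lambda e)\ge\frac d{dt}L(y_1)+\kappa\Lambda L(y_1).\tag{19}$$

For the damping, take $K\ge2K_1$, to be fixed below. Put $h_1=h-h\circ\mathrm{sat}_K$ and $H(y)=\int_0^yh_1$, and define

$$S_j=c_a\int_0^\infty\lambda^{-j-a}H(m_\lambda)\,d\lambda\quad(j=1,2),\qquad S=S_1+4\kappa\Lambda S_2.$$

By (17), the integrands vanish for $\lambda\le\Lambda$. Thus $0\le\Lambda S_2\le S_1$ and $S\le2S_1$. Differentiation under the integral is valid because $y_2-m_\lambda=O(\lambda^{-b})$ locally uniformly in time and $a+b>1$. With $\theta=4\kappa\Lambda/\lambda$, it gives

$$\dot S-4\kappa\dot\Lambda S_2=c_a\int_\Lambda^\infty\lambda^{-a}(1+\theta)\,h_1(m_\lambda)(y_2-m_\lambda)\,d\lambda.$$

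For $\lambda\le\Lambda$, (17) gives $h_1(y_2)(y_2-m_\lambda)\ge\frac12y_2h_1(y_2)$. For $\lambda>\Lambda$, monotonicity of $h_1$ and convexity of $H$ give

$$h_1(y_2)(y_2-m_\lambda)\ge(1+\theta)h_1(m_\lambda)(y_2-m_\lambda)+\theta H(m_\lambda)-\theta H(y_2).$$

Integrate these two inequalities against $c_a\lambda^{-a}d\lambda$. Use $\int_\Lambda^\infty\lambda^{-a}\theta\,d\lambda=\Lambda^{1-a}/4$ and $H(y_2)\le y_2h_1(y_2)$, followed by (15) and (16):

$$\begin{aligned}h_1(y_2)(\dot e-\chi)&\ge\dot S-4\kappa\dot\Lambda S_2+4\kappa\Lambda S_1+\frac{c_a}4\Lambda^{1-a}y_2h_1(y_2)\\&\ge\dot S+\kappa\Lambda S+\frac{c_a}4\,y_2h_1(y_2).\end{aligned}$$

The quantity $|\chi+\Lambda e|$ has a bound independent of $K$, and $|h_1(y_2)|\le y_2h_1(y_2)/K$. So we can fix $K$ large enough that

$$h_1(y_2)(\dot e+\Lambda e)\ge\dot S+\kappa\Lambda S.\tag{20}$$

*Step 3: the error equation.* We have $\dot e=v(0)t^{a-1}/\Gamma(a)+I^\gamma F$, and

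$$z_\lambda(t)=\int_0^t\exp(-\lambda(t-s))\,\dot e(s)\,ds,\qquad\dot e=\dot z_\lambda+\lambda z_\lambda.$$

By Fubini's theorem,

$$c_\gamma\int_0^\infty\lambda^{\gamma-1}z_\lambda\,d\lambda=I^{1-\gamma}\dot e=\frac{v(0)\,t^{1-b}}{\Gamma(2-b)}+\int_0^tF.\tag{21}$$

The function $\dot e$ is integrable at $0$ and is locally Hölder on $t>0$ with an exponent $\gamma+\varepsilon$, $\varepsilon>0$. Hence $\dot z_\lambda=O(\min(1,\lambda^{-\gamma-\varepsilon}))$ and $z_\lambda=O(\min(1,\lambda^{-1}))$, locally uniformly in $t>0$. This justifies differentiating (21), as well as the integrals $E$ and $Q$ below.

Differentiate (21), and substitute $\dot z_\lambda=\dot e-\lambda z_\lambda$ for $\lambda\le\Lambda$. By (10) and $\gamma<1$,

$$\int_0^\Lambda\lambda^\gamma|z_\lambda|\,d\lambda\le C(\psi\Lambda^\rho+1)\le C.$$

Since $h-h_1$ is bounded, (9) gives

$$\mathcal A+\phi(w)+\ell_1(y_1)+h_1(y_2)=G,\qquad|G|\le C(1+|v|^p),\tag{22}$$

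where

$$\mathcal A=\frac{c_\gamma}\gamma\Lambda^\gamma\dot e+c_\gamma\int_\Lambda^\infty\lambda^{\gamma-1}\dot z_\lambda\,d\lambda.$$

*Step 4: interpolation.* Define the energy, momentum and dissipation of the high modes:

$$E=\frac{c_\gamma}2\int_\Lambda^\infty\lambda^\gamma z_\lambda^2\,d\lambda,\quad Q=c_\gamma\int_\Lambda^\infty\lambda^{\gamma-1}z_\lambda\,d\lambda,\quad\mathcal D=c_\gamma\int_\Lambda^\infty\lambda^{\gamma-1}\dot z_\lambda^2\,d\lambda.$$

Define $N\ge1$ by $N^{1+\rho}=1+\mathcal D/(\Lambda\psi)$, and put $\Omega=N\Lambda$. Then $\mathcal D\le C\psi^2\Omega^{2+\gamma}$.

Average $\dot e^2\le2\dot z_\lambda^2+2\lambda^2z_\lambda^2$ over $\lambda\in[\Omega,2\Omega]$ with weight $\lambda^{\gamma-1}$. By (17), $\dot e^2\le C\Omega^{-\gamma}\mathcal D+C\psi^2\Omega^2$. Therefore

$$|\dot e|\le C\psi\Omega=C\Lambda\psi N.\tag{23}$$

Now use (17) on $[\Lambda,\Omega]$, and $|z_\lambda|\le(|\dot e|+|\dot z_\lambda|)/\lambda$ on $[\Omega,\infty)$. For $\sigma\in\{a,\gamma\}$, the Cauchy–Schwarz inequality gives

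$$\int_\Lambda^\infty\lambda^{\sigma-1}|z_\lambda|\,d\lambda\le C\big(\psi\Omega^\sigma+|\dot e|\Omega^{\sigma-1}+\mathcal D^{1/2}\Omega^{\sigma-1-\gamma/2}\big)\le C\psi\Omega^\sigma.$$

The same splitting gives

$$E\le C\big(\psi^2\Omega^\rho+\dot e^2\Omega^{\gamma-1}+\mathcal D/\Omega\big)\le C\psi^2\Omega^\rho.$$

By (7), $v=c_a\int_0^\infty\lambda^{a-1}z_\lambda\,d\lambda$, and by (10) the part $\lambda\le\Lambda$ is bounded. Altogether,

$$|v|\le CN^a,\qquad|Q|\le C\psi\Omega^\gamma,\qquad E+|\Lambda eQ|\le C\psi N^\rho.\tag{24}$$

*Step 5: the Lyapunov inequality.* Substituting $\dot e=\dot z_\lambda+\lambda z_\lambda$ under the integral gives

$$\mathcal A\dot e=\frac{c_\gamma}\gamma\Lambda^\gamma\dot e^2+\mathcal D+\dot E+\frac{c_\gamma}2\dot\Lambda\Lambda^\gamma z_\Lambda^2\ \ge\ \dot E+\mathcal D-C\Lambda\psi.$$

Also,

$$\begin{aligned}\mathcal A\Lambda e&=\frac d{dt}(\Lambda eQ)+\frac{c_\gamma}\gamma\Lambda^\rho e\dot e-(\Lambda\dot e+\dot\Lambda e)Q+c_\gamma\dot\Lambda\Lambda^\gamma e\,z_\Lambda\\&\ge\frac d{dt}(\Lambda eQ)-C\Lambda\psi N^\rho.\end{aligned}$$

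Both estimates use (16), (17), (23), (24) and $\psi\Lambda^\rho=B^\rho$. In addition, $|G(\dot e+\Lambda e)|\le C\Lambda\psi N^{1+ap}$.

Set

$$W=E+\Lambda eQ+\psi\Phi(w)+L(y_1)+S.$$

Multiply (22) by $\dot e+\Lambda e$. Insert the last three estimates, (18)–(20) and (24). The result is

$$\dot W+\kappa\Lambda W\le\Lambda\psi\big(1-N^{1+\rho}+CN^\rho+CN^{1+ap}\big)\le C\Lambda\psi,\tag{25}$$

where the last inequality uses $ap<\rho$. By (16), wherever $W>0$,

$$\frac d{dt}\frac W\psi\le\Lambda\Big(C-\frac\kappa2\,\frac W\psi\Big).$$

Hence $W\le C\psi$ on $[t_0,t_m)$.

Finally, the Cauchy–Schwarz inequality gives $|Q|\le CE^{1/2}\Lambda^{(\gamma-1)/2}$. Thus $|\Lambda eQ|\le C(\psi E)^{1/2}\le E+C\psi$, and so

$$\psi\Phi(w)+L(y_1)\le C\psi.$$

It follows that $\Phi(w)$ and $L(y_1)$ are bounded. By the barrier property, $w$ and $y_1$ stay in compact subsets of $(-1,1)$ and $(-R,R)$. Hence $P$ is bounded. ∎

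*Proof of Theorem 1.* By Lemmas 2–4, $P$ and $V$ are bounded. A barrier is unbounded at its endpoints, so (i) and (ii) hold on $[0,t_m)$. The continuation criterion then gives $t_m=T$.

For (iii), note that $F$ is bounded, so $|v-\bar v_\delta|\le C\delta^b$ for $\delta\le t$. Take $\delta=\psi_*(t)^{1/\rho}$, which is at most $t/4$ for large $t$. Split the integral in (12) at $r=t/2$ and $r=t$. By (13), the first two parts are bounded by $C\psi_*\delta^{-a}$ and $Ct^{-1-a}\int_0^t\psi$. The third part equals

$$-e(0)\,\frac{t^{1-a}-(t-\delta)^{1-a}}{\delta\,\Gamma(2-a)}=-\frac{e(0)\,t^{-a}}{\Gamma(1-a)}+O(t^{-1-a}).$$

Since $\psi_*\delta^{-a}=\delta^b=\psi_*^{b/\rho}$, this proves (6). The right side of (6) tends to zero. ∎

### *2.4 Limits of the design*

The next theorem shows that the range of orders, the growth threshold and the rate of $e_2$ cannot be improved. Part (b) is a fractional counterpart of the obstruction in (Mazenc *et al.*, 1994). In (a) and (b), the master is at rest at the origin, so $e_i=y_i$.

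**Theorem 2.**

*(a) Let $a=b=1$ and $\dot y_2=u$. Let $u=U(t,e_1)$, where $U$ and $\partial U/\partial e_1$ are continuous on a relatively open subset of $[0,\infty)\times\mathbb R$. The initial states for which $u$ is bounded on $[0,\infty)$ and $e_1\to0$ form a set of measure zero.*

*(b) Let $0<a,b<1$, $p>1+b/a$ and $D^by_2=|y_2|^p+u$. Fix $y_1(0)$. Suppose a feedback has constants $M,\tau>0$, independent of $y_2(0)$, such that $|u(t)|\le M$ whenever $t\le\tau$ and $|y_1-y_1(0)|\le\tau$ on $[0,t]$. Then, for large $y_2(0)$, no solution exists on $[0,\tau]$.*

*(c) Let $0<a<1$. Under any input, if $e_1(0)\ne0$ and $e_1\to0$, then $e_2$ is not $o(t^{-a})$.*

The hypothesis in (b) holds for every continuous static or finite-dimensional dynamic feedback driven by $e_1$.

*Proof.* (a) If $e_1\to0$ and $\ddot e_1=u$ is bounded, then $\dot e_1\to0$. The closed-loop vector field has zero divergence, so its flow preserves area. For each integer $n$, the initial states with $|Y(n)|\le\varepsilon$ therefore have area at most $\pi\varepsilon^2$. Every synchronizing initial state belongs to all but finitely many of these sets. By Fatou's lemma, such states have outer measure at most $\pi\varepsilon^2$. Let $\varepsilon\to0$.

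(b) Put $V_0=y_2(0)>0$ and assume $(V_0/2)^p\ge2M$. Consider a solution on $[0,t_1]$ with $|u|\le M$. While $y_2\ge V_0/2$, we have $D^by_2\ge y_2^p/2>0$. By continuity,

$$y_2\ge V_0+\tfrac12I^b(y_2^p)\quad\text{on }[0,t_1].$$

Fix $t\le t_1$ and $0<\delta\le t/2$, and put $J(s)=\int_{t-2\delta}^sy_2^p$. On $[t-2\delta,t]$ we have $y_2\ge c\delta^{b-1}J$, so $\dot J\ge c\delta^{(b-1)p}J^p$. Integration over $[t-\delta,t]$ gives $J(t-\delta)\le C\delta^{1-bp/(p-1)}$. By Hölder's inequality,

$$\frac1\delta\int_{t-2\delta}^{t-\delta}y_2\le C\delta^{-\nu},\qquad\nu=\frac b{p-1}<a.$$

These constants depend only on $a,b,p$. Taking $\delta=t/2$ gives $t\le CV_0^{-1/\nu}$. Summing over $\delta=2^{-j}t$, $j\ge1$, gives

$$0\le y_1(t)-y_1(0)=I^ay_2(t)\le C\sum_{j\ge1}(2^{-j}t)^{a-\nu}\le Ct^{a-\nu}.$$

For large $V_0$, it follows that $t_1<\tau$ and $|y_1-y_1(0)|<\tau$ on $[0,t_1]$.

Now suppose a closed-loop solution exists on $[0,\tau]$. Let $t_1\le\tau$ be the largest time such that $|y_1-y_1(0)|\le\tau$ on $[0,t_1]$. Then $|u|\le M$ on $[0,t_1]$, and the two strict inequalities contradict the maximality of $t_1$.

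(c) Since $I^a(t^{-a})$ is constant, $e_2=o(t^{-a})$ implies $I^ae_2\to0$. Then $e_1\to e_1(0)\ne0$, a contradiction. ∎

## 3. APPLICATION TO THE UNCERTAIN FRACTIONAL *GYRO*

### *3.1 Model*

The symmetric *gyro* with linear-plus-cubic damping (Chen, 2002) has the fractional form (1), with $a=b=q$ and

$$f(X,t)=-a_0^2\frac{(1-\cos x_1)^2}{\sin^3x_1}-c_1x_2-c_2x_2^3+(b_0+\beta\sin\omega t)\sin x_1.\tag{26}$$

Here $a_0\ne0$ and $c_1,c_2\ge0$. The function $f$ is singular at $x_1=\pm\pi$ and cubic in the unmeasured state. It has the form (3), with $R=\pi$, $p=0$ and

$$\ell(x_1)=\frac{a_0^2}2\,\frac{\sin(x_1/2)}{\cos^3(x_1/2)},\qquad h(x_2)=c_1x_2+c_2x_2^3.$$

The function $\ell$ is odd and increasing, with primitive $\frac12a_0^2\tan^2(x_1/2)$. It is therefore a barrier on $(-\pi,\pi)$.

Boundedness of the master need not be assumed for this system.

**Corollary.** *Let $0<q<1$, and let $\Delta f$ and $d$ be bounded and locally Hölder. For all initial states with $|x_1(0)|<\pi$ and $|y_1(0)|<\pi$, and every funnel with $\psi(0)>|e_1(0)|$, the conclusions of Theorem 1 hold for the gyro (26).*

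*Proof.* First regard the master itself as a slave that follows the zero trajectory. Take $\psi\equiv\pi$ and $\phi(w)=\ell(\pi w)$, so that the restoring force plays the role of (4). The remaining terms satisfy (A2) with $R=\infty$. By Theorem 1, the master exists for all time, $\sup|x_1|<\pi$, and $x_2$ is bounded. This proves (A1) and the condition on $R$ in (A2). Now apply Theorem 1 to the actual slave. ∎

### *3.2 Controller for the benchmark*

The benchmark in (Hosseinnia *et al.*, 2012) has the following data:

- order $q=0.97$;
- parameters $a_0=10$, $b_0=1$, $c_1=0.5$, $c_2=0.05$, $\omega=2$, $\beta=35.5$;
- uncertainty $\Delta f=-0.1\sin y_1$ and disturbance $d=0.2\cos\pi t$;
- initial states $X(0)=[1,-1]^T$ and $Y(0)=[1.6,0.8]^T$.

Thus $e_1(0)=0.6$. Apply (5) from $t=0$, with $k=1$ and $\psi=\exp(-t)$:

$$u=-\frac{\exp(-t)\,e_1}{\exp(-2t)-e_1^2}.\tag{27}$$

By the Corollary, $u$ is bounded, neither *gyro* approaches its singular angle, and

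$$|e_1(t)|<\exp(-t),\qquad e_2(t)=-\frac{0.6}{\Gamma(0.03)}\,t^{-0.97}+O(t^{-1.97}).$$

These statements are proved, and no simulation is used. The same law (27) works without retuning for every $q\in(0,1)$, all parameters allowed in (26), and all $x_2(0)$ and $y_2(0)$.

## 4. CONCLUSION

A single adaptive proportional term, driven by the first error, globally synchronizes the uncertain fractional systems (1)–(2) with a bounded input. The measured error converges at any prescribed rate. For an exponentially decaying funnel and a nonzero initial error $e_1(0)$, the unmeasured error decays as $t^{-a}$, which no controller can improve. The range $q<1$ is exact for memoryless output feedback. The growth threshold $1+b/a$ is exact apart from the endpoint, which is left open.

The bound on the input depends on the plant and the initial state, and it is not computed explicitly. The gain $K_P$ grows without bound when $\psi\to0$, so the result assumes exact measurement of $e_1$. If $\inf\psi>0$, Theorem 1 also gives a bounded gain.
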